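\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathcal F}
\def\LL{\mathcal L}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Completeness of radial wavelets in dimension three\\ by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rauhut and R\"osler that a radial
multiresolution analysis in $\R^3$ with orthonormal scaling function yields an
orthonormal wavelet basis of the radial $L^2$-functions. The matrix which
expresses the coarse scaling functions and wavelets in the next finer basis is
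symmetric in absolute value, and therefore orthonormality already implies
completeness. No description of the wavelet spaces is needed. We also obtain the
correspondence between radial and even classical scaling functions without a
continuity assumption.
\end{abstract}

\section{Introduction}

The construction of a wavelet basis from a multiresolution analysis (MRA) goes
back to Mallat and Meyer, see \cite{Mal}, \cite{Daub}. Its main step is to show
that the translates of the wavelet fill the whole orthogonal complement of one
scale space in the next. The usual proof determines this complement on the
Fourier side, by periodization and a pointwise orthogonality condition in
$\C^2$; see e.g.\ \cite{LW}. Alternatively, one may verify the Cuntz relations
for two isometries associated with the filter, as in \cite{BJ} and \cite{LaRa}.

For radial functions on $\R^3$, Rauhut and R\"osler \cite{RR} introduced an MRA in
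which spherical means take the place of translations. Their main result, Theorem
5.3 with Corollary 5.4, associates an explicit orthonormal wavelet basis with every
orthonormal radial scaling function. Its proof follows the first of the two
patterns above. It uses a periodization criterion for orthonormality, a two-scale
relation propagated by Chebyshev polynomials, and a parametrization of the wavelet
space (Propositions 4.2, 4.8 and 5.1 there). Langen and R\"osler \cite{LR} have
extended the theory to spectra of Hermitian matrices. They also work with
periodization, and characterize wavelet bases by the pointwise unitarity of a
matrix function. A further possible route is to fold a symmetric wavelet basis of
$L^2(\R)$ at the origin, cf.\ \cite{CDV}. This requires the classical theorem, and
in addition a proof that the given radial MRA comes from a classical one.

In the present note we show that in the radial setting the complement need not be
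determined at all. Arrange the coarse scaling functions and the wavelets
alternately in one sequence, and consider the matrix of their coefficients in the
next finer basis. Its $(m,n)$ entry has the absolute value
\[ \Big|\sqrt2\int_0^1 G\,s_m s_n\,d\lambda\Big|, \]
where $G$ is the filter and $(s_n)$ is the sine basis. This expression is symmetric
in $m$ and $n$. Since the columns are unit vectors, so are the rows, and by
Bessel's equality this is completeness. The one fact needed about $G$, the
quadrature mirror identity, follows by computing a single norm at two scales. The
resulting proof has the full generality of \cite{RR}. It uses no periodization of the
scaling function, no linear algebra in $\C^2$ and no result from wavelet theory.

Lemmas \ref{coord} and \ref{filter} below are known statements
\cite[Lemmas 4.5 and 4.10]{RR}, which we prove directly. The systematic use of the
isometry in Lemma \ref{coord} is in the spirit of \cite{LaRa}. Testing completeness on
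the finer basis is familiar from the perfect reconstruction identity for classical
filters \cite[Sect.~5.6]{Daub}. The symmetry of the matrix can be read off from
\cite[Theorem 7.1]{RR}, where the entries are computed for algorithmic purposes
after the basis theorem has been established. To our knowledge it has not been used
to prove that theorem.

The material is arranged in the following way. Section 2 fixes the notation. In
Section 3 we recall radial MRAs and construct the filter, and Section 4 contains the
proof of the main theorem. Section 5, which is not needed for that proof, treats the
relation with classical scaling functions. All references to numbered statements
in \cite{RR} are to the arXiv version.

\section{Radial analysis and the sine transform}

As in \cite{RR}, we write $L^2(H)$ for the $L^2$-space of the measure
$d\omega(r)=\sqrt{2/\pi}\,r^2dr$ on $[0,\infty)$. The map $f\mapsto f(|\cdot|)$
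identifies it isometrically with the space $L^2_{rad}(\R^3)$ of radial functions in
$L^2(\R^3,(2\pi)^{-3/2}dx)$. Generalized translations, dilations and the Hankel
transform are given, for $r,a>0$, by
\[ T_rf(s)=\frac1{2rs}\int_{|r-s|}^{r+s}f(t)\,t\,dt,\qquad
   D_af(s)=a^{-3/2}f(s/a),\]
\[ \wh f(\lambda)=\int_0^\infty\frac{\sin\lambda s}{\lambda s}\,f(s)\,d\omega(s),\]
the last integral in the $L^2$-sense. We regard $\wh f$ as an even function on
$\R$. Identities between functions are understood almost everywhere.

Since $\lambda\wh f(\lambda)$ is the Fourier sine transform of $sf(s)$,
Plancherel's theorem shows that
\[ Uf(\lambda):=(2/\pi)^{1/4}\,\lambda\,\wh f(\lambda) \]
defines a unitary map from $L^2(H)$ onto the odd functions in
$\LL:=L^2(\R,\frac12d\lambda)$. The operator $D_a$ is unitary, and
$UD_af=\sqrt a\,(Uf)(a\,\cdot)$. Further, $sT_rf(s)$ is the mean of the odd function
$tf(|t|)$ over $[s-r,s+r]$, so that $T_r$ multiplies $\wh f$ by
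$\sin(r\lambda)/(r\lambda)$. With the abbreviations
\[ T^{(t)}:=T_{\pi t},\qquad M_t:=2^{1/4}\pi^{5/4}\,t,\qquad
   s_t(\lambda):=\sqrt2\sin(\pi t\lambda)\qquad(t>0),\]
these facts combine to
\begin{equation}\label{basic}
 U\bigl(D_aM_tT^{(t)}f\bigr)=\sqrt a\;s_{at}\,\wh f(a\,\cdot).
\end{equation}

Finally, let $S$ be the Hilbert space of odd, $2$-periodic, locally square integrable
functions on $\R$, with
\[ \langle\alpha,\beta\rangle_S=\int_0^1\alpha\ol\beta\,d\lambda
   =\frac12\int_0^2\alpha\ol\beta\,d\lambda .\]
The $s_n$ with $n\in\N=\{1,2,\dots\}$ form an orthonormal basis of $S$, and
$s_n(\lambda+1)=(-1)^ns_n(\lambda)$.

\section{Radial multiresolution and its filter}

For $\phi\in L^2(H)$, $j\in\Z$ and $k\in\N$ put
$\phi_{j,k}:=D_{2^{-j}}M_kT^{(k)}\phi$.

\begin{defn}[{\cite[Definition 4.1]{RR}}]\label{MRA}
Closed subspaces $V_j$, $j\in\Z$, of $L^2(H)$ form a radial MRA with scaling
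function $\phi\in L^2(H)$ if
\begin{itemize}\itemsep=-1pt
\item[\rm(1)] they increase with $j$;
\item[\rm(2)] their intersection is $\{0\}$;
\item[\rm(3)] their union is dense in $L^2(H)$;
\item[\rm(4)] $V_j=D_{2^{-j}}V_0$ for all $j$;
\item[\rm(5)] $(\phi_{0,k})_{k\in\N}$ is a Riesz basis of $V_0$.
\end{itemize}
The scaling function is called orthonormal if the basis in {\rm(5)} is orthonormal.
\end{defn}

In this section and the next we fix a radial MRA with orthonormal scaling
function $\phi$. Then $(\phi_{j,k})_{k\in\N}$ is an orthonormal basis of $V_j$ for
each $j$.

\begin{lemma}\label{coord}
The map $\beta\mapsto\beta\wh\phi$ is unitary from $S$ onto $UV_0$.
\end{lemma}

\begin{proof}
By \eqref{basic}, the functions $U\phi_{0,n}=s_n\wh\phi$ form an orthonormal basis
of $UV_0$. Hence there is a unitary $R:S\to UV_0$ with $Rs_n=s_n\wh\phi$. If
$\beta_N$ are the partial sums of the sine series of $\beta\in S$, then
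$\beta_N\to\beta$ in $S$ and $\beta_N\wh\phi=R\beta_N\to R\beta$ in $\LL$. Along a
subsequence both limits hold a.e., so $R\beta=\beta\wh\phi$.
\end{proof}

\begin{lemma}\label{filter}
There is a unique even, $2$-periodic measurable function $G$ with
$\wh\phi(2\,\cdot)=G\wh\phi$. It satisfies
\begin{equation}\label{qmf}
 |G(\lambda)|^2+|G(\lambda+1)|^2=1 .
\end{equation}
\end{lemma}

\begin{proof}
As $\phi_{-1,1}\in V_0$, formula \eqref{basic} and Lemma \ref{coord} give
$s_2\,\wh\phi(2\,\cdot)=\gamma\wh\phi$ with some $\gamma\in S$. Put $G:=\gamma/s_2$.
If $G'$ is another such function, then $\beta=s_1\chi_{\{G\ne G'\}}\in S$ satisfies
$\beta\wh\phi=0$. Thus $\beta=0$, i.e.\ $G'=G$.

The left side $w$ of \eqref{qmf} is even and $1$-periodic. Let $E$ be either of the
sets $\{w>1\}$, $\{w<1\}$, and put $b:=\chi_Es_2$. Then $b$ is bounded, odd and
$1$-periodic, and both $b(\cdot/2)$ and $bG=\chi_E\gamma$ belong to $S$. Applying
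Lemma \ref{coord} to these two functions, we get
\[ \int_0^1b^2\,d\lambda=\|b(\cdot/2)\,\wh\phi\,\|_\LL^2
   =2\|b\,\wh\phi(2\,\cdot)\|_\LL^2=2\|bG\|_S^2=\int_0^1b^2w\,d\lambda .\]
Since $s_2\neq0$ a.e., $E$ is a null set.
\end{proof}

\section{Orthonormal radial wavelets}

Let $W_j:=V_{j+1}\ominus V_j$. Since $|G|\le1$, the even function on the right of
\[ \wh\psi(2\lambda):=\ol{G(\lambda+1)}\,\wh\phi(\lambda) \]
defines an element $\psi\in L^2(H)$. The radial wavelets of \cite{RR} are
\[ \psi_{j,k}:=D_{2^{-j}}M_{k-1/2}\,T^{(k-1/2)}\psi\qquad(j\in\Z,\ k\in\N);\]
note that $M_{k-1/2}=M_{2k-1}/2$. We treat the $\phi_{-1,k}$ and the $\psi_{-1,k}$
together. Define $e_n\in S$, $n\in\N$, by
\[ e_n(\lambda):=\begin{cases}
   \sqrt2\,G(\lambda)\,s_n(\lambda)&\text{for even }n,\\[2pt]
   \sqrt2\,\ol{G(\lambda+1)}\,s_n(\lambda)&\text{for odd }n.\end{cases}\]
Then \eqref{basic} with $a=2$ reads
\begin{equation}\label{interlace}
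 U\phi_{-1,k}=e_{2k}\,\wh\phi,\qquad U\psi_{-1,k}=e_{2k-1}\,\wh\phi .
\end{equation}

\begin{prop}\label{key}
The sequence $(e_n)_{n\in\N}$ is an orthonormal basis of $S$.
\end{prop}

\begin{proof}
In $\langle e_m,e_n\rangle_S=\frac12\int_0^2e_m\ol{e_n}\,d\lambda$ we may replace the
integrand by the mean of its values at $\lambda$ and $\lambda+1$. If $m$ and $n$ have
the same parity, this mean is $s_ms_n$ by \eqref{qmf}. If $m$ is even and $n$ is odd,
the integrand $2G(\lambda)G(\lambda+1)s_m(\lambda)s_n(\lambda)$ changes sign under
$\lambda\mapsto\lambda+1$, and the mean is $0$. So the $e_n$ are orthonormal.

For completeness, consider the symmetric matrix
$a_{mn}:=\frac1{\sqrt2}\int_0^2G\,s_ms_n\,d\lambda$. Substituting
$\lambda\mapsto\lambda-1$ when $n$ is odd, we find
\begin{equation}\label{entries}
 \langle e_n,s_m\rangle_S=\begin{cases}a_{mn}&\text{for even }n,\\
   (-1)^{m+n}\,\ol{a_{mn}}&\text{for odd }n.\end{cases}
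\end{equation}
Hence $|\langle e_n,s_m\rangle_S|=|\langle e_m,s_n\rangle_S|$ for all $m,n$, and
Parseval's identity for the sine basis gives
\[ \sum_{n=1}^\infty|\langle s_m,e_n\rangle_S|^2
   =\sum_{n=1}^\infty|\langle e_m,s_n\rangle_S|^2=\|e_m\|_S^2=1=\|s_m\|_S^2 .\]
Thus every $s_m$ lies in the closed span of the $e_n$.
\end{proof}

The main theorem is now immediate.

\begin{thm}[{\cite[Theorem 5.3]{RR}}]\label{main}
For every radial MRA with orthonormal scaling function, the following hold.
\begin{itemize}\itemsep=-1pt
\item[\rm(i)] $(\psi_{j,k})_{k\in\N}$ is an orthonormal basis of $W_j$ for every
$j\in\Z$.
\item[\rm(ii)] $(\psi_{j,k})_{j\in\Z,\,k\in\N}$ is an orthonormal basis of $L^2(H)$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{key}, Lemma \ref{coord} and \eqref{interlace}, the $\phi_{-1,k}$
and the $\psi_{-1,k}$ together form an orthonormal basis of $V_0$. The former are a
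basis of $V_{-1}$, so the latter are a basis of $W_{-1}$. Applying $D_{2^{-j-1}}$
gives (i). Part (ii) follows because $L^2(H)=\bigoplus_jW_j$ by conditions (1)--(3) of
Definition \ref{MRA}.
\end{proof}

\begin{corollary}
The functions $x\mapsto\psi_{j,k}(|x|)$, $j\in\Z$, $k\in\N$, form an orthonormal basis
of $L^2_{rad}(\R^3)$.
\end{corollary}

The proof also supplies the coefficients of the decomposition and reconstruction
algorithms in \cite[Theorem 7.1]{RR}. Indeed, with
$h_n:=\sqrt2\int_0^1G(\lambda)\cos(n\pi\lambda)\,d\lambda$ we have
$a_{mn}=h_{m-n}-h_{m+n}$, and \eqref{entries} becomes
\[ \langle\phi_{0,k},\phi_{-1,\ell}\rangle=\ol{h_{k-2\ell}-h_{k+2\ell}},\qquad
   \langle\phi_{0,k},\psi_{-1,\ell}\rangle
   =(-1)^{k-1}(h_{k-2\ell+1}-h_{k+2\ell-1}).\]

\section{Radial and classical scaling functions}

It remains to say where radial scaling functions come from. For $\Phi\in L^2(\R)$
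put $\Phi_{j,k}(x):=2^{j/2}\Phi(2^jx-k)$, and let $Y_j$ be the closed span of
$(\Phi_{j,k})_{k\in\Z}$. Recall that $\Phi$ is a classical scaling function if
$(\Phi_{0,k})_{k\in\Z}$ is a Riesz basis of $Y_0$ and the $Y_j$ increase, intersect in
$\{0\}$ and have dense union in $L^2(\R)$. We write $\F$ for the unitary Fourier
transform on $\R$, with kernel $(2\pi)^{-1/2}e^{-ix\xi}$.

The following result is \cite[Theorem 6.1]{RR}, without the hypothesis made there
that $\wh\phi$ be continuous at $0$. One direction is the folding construction
mentioned in the introduction; its formula \eqref{fold} also appears, in a different
normalization, in \cite[Sect.~6]{RR}. For the other direction, we move a function far
away from the origin before folding it.

\begin{thm}\label{classical}
The relation
\[ \wh\phi(\lambda)=\sqrt{2\pi}\,\F\Phi(\pi\lambda) \]
is a bijection between the radial scaling functions $\phi$ and the even classical
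scaling functions $\Phi$ with $\F\Phi\in L^2(H)$. It preserves the Riesz bounds. In
particular, $\phi$ is orthonormal if and only if $\Phi$ is.
\end{thm}

\begin{proof}
If $\phi$ is a radial scaling function with Riesz bounds $A,B$, then \eqref{basic}
gives
\[ \int_\epsilon^\infty(1-\cos2\pi k\lambda)\,|\wh\phi(\lambda)|^2d\lambda
   \le\|\phi_{0,k}\|^2\le B\qquad(\epsilon>0).\]
Here $|\wh\phi|^2$ is integrable on $(\epsilon,\infty)$. Letting $k\to\infty$ with the
Riemann--Lebesgue lemma, and then $\epsilon\to0$, we obtain $\wh\phi\in L^2(\R)$. So
in both directions we are dealing with a related pair $\phi\in L^2(H)$,
$\Phi\in L^2(\R)$, where $\Phi$ is even. Let $V_j$ be the closed span of
$(\phi_{j,k})_{k\in\N}$.

The map $Qf:=\sqrt{2\pi}\,\F f(\pi\,\cdot)$ is unitary from $L^2(\R)$ onto $\LL$ and
preserves parity. Hence $\Lambda:=-iQ^{-1}U$ is unitary from $L^2(H)$ onto the odd
functions in $L^2(\R)$. From
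$Q\Phi_{j,k}(\lambda)=2^{-j/2}e^{-i\pi k2^{-j}\lambda}\,\wh\phi(2^{-j}\lambda)$ and
\eqref{basic} we get
\begin{equation}\label{fold}
 \Lambda\phi_{j,k}=\tfrac1{\sqrt2}\,(\Phi_{j,k}-\Phi_{j,-k}).
\end{equation}
The reflection $x\mapsto-x$ interchanges $\Phi_{j,k}$ and $\Phi_{j,-k}$. Therefore
$Y_j$ is reflection invariant, and $\Lambda V_j$ is the space of odd functions in
$Y_j$. If $\Phi$ is a classical scaling function, conditions (1)--(3) of Definition
\ref{MRA} follow by taking odd parts, (4) holds by construction, and \eqref{fold}
gives (5) with the same Riesz bounds.

Conversely, let $\phi$ be a radial scaling function. For $f\in L^2(\R)$ and even
$N\in\N$ consider the odd function $f_N(x):=f(x-N)-f(-x-N)$. Since the translates of
an $L^2$-function tend weakly to $0$ at infinity, we have, as $N\to\infty$,
\begin{equation}\label{far}
 f_N(\cdot+N)\to f\ \text{ weakly},\qquad \|f_N\|^2\to2\|f\|^2 .
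\end{equation}
If $f=\sum_{|k|\le K}c_k\Phi_{0,k}$ and $N>K$, then
$f_N=\sqrt2\,\Lambda\sum_kc_k\phi_{0,N+k}$. So \eqref{far} transfers the Riesz bounds
$A,B$ from $\phi$ to $\Phi$. If $f\in Y_{-1}$, then $f_N\in\Lambda V_{-1}\subseteq Y_0$.
As $Y_0$ is weakly closed and invariant under integer translations, \eqref{far} gives
$f\in Y_0$. By dilation, the $Y_j$ increase. Likewise, the closure of
$\bigcup_{j\ge0}Y_j$ is invariant under integer translations and contains all odd
functions, so it is $L^2(\R)$ by \eqref{far}.

The intersection is handled by a standard estimate, cf.\
\cite[Proposition 5.3.1]{Daub}. If $f\in\bigcap_jY_j$, then for each $j$ we can write
$f=\sum_kc_k\Phi_{j,k}$ with $A\sum_k|c_k|^2\le\|f\|^2$. For a bounded interval $I$,
two applications of the Cauchy--Schwarz inequality give
\[ \Big|\int_If\,dx\Big|^2\le\frac{\|f\|^2\,|I|}{A}
   \int_{2^jI}\sum_{k\in\Z}|\Phi(x-k)|^2\,dx .\]
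The integrand on the right is locally integrable, so the right side tends to $0$ as
$j\to-\infty$. Hence $f=0$. Finally, orthonormality is the case $A=B=1$.
\end{proof}

\end{document}
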